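\documentclass[11pt]{amsart}
\usepackage{palatino}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\PP{{\mathbf P}}
\def\OO{\mathcal{O}}
\def\E{\mathcal{E}}
\def\cB{\mathcal{B}}
\def\cU{\mathcal{U}}
\def\cM{\mathcal{M}}
\def\mm{\overline{\mathcal{M}}}
\def\tm{\widetilde{\mathcal{M}}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\ch{\mathrm{ch}}

\begin{document}
\title{Brill--Noether divisors of arbitrary rank on the moduli space of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

When $\rho(g,s,d)=-1$, the curves of genus $g$ that carry a $\mathfrak g^s_d$ form a divisor in $\cM_g$. Eisenbud and Harris \cite{EH} discovered that the class of its closure is, up to a constant, independent of $s$ and $d$. Consider the stack $\tm_g$ of irreducible stable curves with at most one node, whose rational Picard group is freely generated by $\lambda$ and $\delta_0$. There, this class is a multiple of
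\begin{equation}\label{bn}
\mathfrak{bn}_g:=(g+3)\lambda-\frac{g+1}{6}\,\delta_0 .
\end{equation}
Its slope $6+\frac{12}{g+1}$ is smaller than the slope $\frac{13}{2}$ of the canonical class only for $g\geq 24$.

Later progress on the Kodaira dimension of $\mm_g$ and of its covers has relied on divisors of smaller slope. Farkas and Verra \cite{FV1} constructed one on $\mm_{12}$ to complete the birational classification of the odd spin moduli spaces. Whether conditions on vector bundles of higher rank can improve on (\ref{bn}) is a long-standing question, discussed in the introduction of \cite{FJP}. For rank two bundles with \emph{canonical} determinant they can, see \cite{FP}, \cite{FJP}. Farkas \cite{F} has recently used such bundles to prove that $\mm_{19}$ and $\mm_{20}$ are of general type, and has carried out the corresponding virtual calculation on $\mm_{21}$. Since $\mm_{16}$ is uniruled \cite{FV2}, attention turns to genus $17$ and $18$. In these genera there are many candidate divisors defined by bundles with \emph{arbitrary} determinant.

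This paper determines the slope of the virtual classes of all these candidates, in every genus and every rank. Fix integers $g\geq 3$, $r\geq 1$, $d$ and $k$, and set
$$\chi:=d-r(g-1),\qquad \ell:=k-\chi,\qquad \beta:=r^2(g-1)+1-k\ell .$$
We assume throughout that $k,\ell\geq 1$ and $\gcd(r,d)=1$. The number $\beta$ is the expected dimension of the locus of stable bundles of rank $r$ and degree $d$ with $k$ independent sections on a fixed curve. As the curve varies, these loci form a determinantal locus $\cB^k_{r,d}$ which is proper over $\tm_g$. When $\beta=-1$, the push-forward of its Porteous class is a virtual divisor class $[\mathfrak D^k_{r,d}]^{\mathrm{virt}}$, see Definition \ref{defvirt}.

\begin{theorem}\label{main}
Assume $\beta=-1$. There is a rational number $c=c(g,r,d,k)$ such that
$$[\mathfrak D^k_{r,d}]^{\mathrm{virt}}=c\,\Bigl((g+3)\lambda-\frac{g+1}{6}\,\delta_0\Bigr)\in \mathrm{Pic}(\tm_g)\otimes\QQ .$$
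\end{theorem}

Thus the Eisenbud--Harris proportionality is also independent of the rank. The coprimality assumption is mild. It follows from $\beta=-1$ unless $r$ has a prime factor congruent to $\pm1$ modulo $8$, so it is automatic for $r\leq 6$ (Remark \ref{coprime}).

\begin{corollary}\label{actual}
Assume that $\beta=-1$, that every component of $\cB^k_{r,d}$ has the expected dimension $3g-4$, and that no component lies over $\Delta_0$. Suppose that the image of $\cB^k_{r,d}$ contains a divisor. Then its divisorial components, counted with their natural positive multiplicities, form an effective divisor of slope exactly $6+\frac{12}{g+1}$ on $\tm_g$.
\end{corollary}

These results fall short of the problem that motivates them: they do not determine the Kodaira dimension of $\mm_{17}$ or $\mm_{18}$. They show that no ordinary Brill--Noether class of any rank has slope at most $\frac{13}{2}$ in these genera. Theorem \ref{main} concerns the virtual class. We neither compute $c$ nor assert that it is non-zero, and the dimension hypothesis in Corollary \ref{actual} is a real restriction.

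In rank one, the slope (\ref{bn}) can be explained by Lazarsfeld's theorem \cite{L}. A Brill--Noether divisor misses a pencil of curves on a general $K3$ surface, and this pencil has $\delta_0/\lambda=6+\frac{12}{g+1}$, see \cite{FP}. In higher rank Lazarsfeld's theorem is false, because restrictions of bundles from the surface can have very negative Brill--Noether number. We show that it remains true in cohomology. Let $S$ be a $K3$ surface with $\mathrm{Pic}(S)=\ZZ H$, where $H$ is ample and $H^2=2g-2$. Let $M$ be the moduli space of stable sheaves on $S$ with Mukai vector $(0,rH,\chi)$.

\begin{theorem}\label{k3}
The Porteous class $\Delta_k(M)\in H^{2k\ell}(M,\QQ)$ of the locus of sheaves with $k$ independent sections vanishes if and only if $\beta<0$.
\end{theorem}

This constrains the way in which Lazarsfeld's theorem can fail. Let $\cU_H\subset M$ be the closure of the locus of stable bundles of rank $r$ on smooth curves in $|H|$. Let $\cB_H\subset \cU_H$ be the locus of sheaves with $h^0\geq k$, whose expected dimension is $g+\beta$.

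\begin{corollary}\label{excess}
If $\beta<0$, then either $\cB_H=\emptyset$ or $\dim \cB_H>g+\beta$.
\end{corollary}

The proof of Theorem \ref{k3} compares $M$ with a family of compactified Jacobians on a second $K3$ surface, of genus
$$g':=r^2(g-1)+1 .$$
In that genus $\beta=g'-k\ell$ is a rank one Brill--Noether number. We construct an isometry of Mukai lattices which matches both the Mukai vectors of the two moduli spaces and the classes of the two structure sheaves. A theorem of Markman \cite{Ma} then identifies the two cohomology rings together with the two Porteous classes, and Lazarsfeld's argument applies on the second surface. The use of Markman's operators to reduce tautological calculations on $K3$ moduli spaces to rank one is due to Oberdieck \cite{O}. What we add is its application to Brill--Noether classes on the moduli space of curves.

Section 1 defines the Porteous classes and the virtual divisor. Section 2 proves Theorem \ref{k3} and Corollary \ref{excess}. Theorem \ref{main} and Corollary \ref{actual} are deduced in Section 3. We work over $\mathbb C$, and all Chow and cohomology groups have rational coefficients.

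\section{Virtual Brill--Noether divisors}

\subsection{The Porteous class.}
Let $f\colon Y\rightarrow T$ be a projective morphism. Let $\E$ be a $T$-flat family of sheaves on the fibres of $f$, with one-dimensional support and Euler characteristic $\chi$. In all cases considered below, $W:=Rf_*\E$ is represented by a morphism $\phi\colon A\rightarrow B$ of vector bundles on $T$. We set
\begin{equation}\label{porteous}
\Delta_k(W):=\det\bigl(c_{\ell+j-i}(B-A)\bigr)_{1\leq i,j\leq k}.
\end{equation}
This class commutes with base change. It is a universal polynomial in the components of $\ch(W)$.

The locus $T_k:=\{t\in T: h^0(\E_t)\geq k\}$ is the locus where $\dim\mathrm{Ker}(\phi)\geq k$. Suppose that $T$ is a variety. We use the following facts from \cite[Theorem 14.4]{Fu}:
\begin{enumerate}
\item Every component of $T_k$ has codimension at most $k\ell$.
\item The class $\Delta_k(W)\cap[T]$ is represented by a cycle supported on $T_k$.
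\item If $T_k$ has pure codimension $k\ell$, this cycle is positive and its support is all of $T_k$.
\end{enumerate}

\begin{lemma}\label{twist}
The polynomial $\Delta_k$ is unchanged when $\ch(W)$ is replaced by $\ch(W)\cdot e^{t}$, for any rational class $t$ of codimension one.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be vector bundles with $\mathrm{rk}(A)-\mathrm{rk}(B)=\chi$ on a smooth variety $X$, and let $L$ be a line bundle. Consider the total space of
$$\mathrm{Hom}(A,B)=\mathrm{Hom}(A\otimes L,B\otimes L).$$
The locus of maps with kernel of dimension at least $k$ has codimension $k\ell$ in it. The class of this locus is given by (\ref{porteous}), both for the pair $(A,B)$ and for the pair $(A\otimes L,B\otimes L)$. Hence the two expressions agree on $X$.

Take $X$ to be a product of large Grassmannians and $A$, $B$, $L$ the tautological bundles. We obtain an identity of polynomials in $c_1(L)$ and the components of $\ch(A-B)$. Any class $t$ may then be substituted for $c_1(L)$.
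\end{proof}

\subsection{Universal sheaves.}\label{univ}
A moduli space $N$ of stable sheaves need not carry a universal sheaf. For $n\gg 0$, let $p\colon \widehat N\rightarrow N$ be the space of pairs consisting of a sheaf $E$ and a line in $H^0(E(n))$. It is an \'etale locally trivial bundle of projective spaces, of some relative dimension $m$.

The space $\widehat N$ does carry a universal sheaf. Indeed, it equally parametrizes isomorphism classes of pairs formed by a stable sheaf $E$ and a non-zero section of $E(n)$, and such pairs have no automorphisms. We denote by $\zeta:=c_1(T_p)/(m+1)$ the relative hyperplane class. For every cycle class $\alpha$ on $N$ one has $p_*(\zeta^m\cap p^*\alpha)=\alpha$, and $p^*$ is injective in cohomology.

\subsection{The virtual divisor.}
Consider Simpson's relative moduli space \cite{Si} of semistable torsion free sheaves of rank $r$ and Euler characteristic $\chi$ on the universal curve over $\tm_g$, polarized by the dualizing sheaf. It is projective over $\tm_g$. The curves are integral and $\gcd(r,\chi)=\gcd(r,d)=1$, so all these sheaves are stable.

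Let $\sigma\colon \cU\rightarrow \tm_g$ be the closure of the part lying over $\cM_g$. It is irreducible of dimension $3g-3+g'$. We set
$$\cB^k_{r,d}:=\bigl\{[C,E]\in \cU: h^0(C,E)\geq k\bigr\}.$$

Let $f$ be the universal curve over $\widehat{\cU}$ and $\E$ the universal sheaf on it. For $n\gg0$ there is an exact sequence
$$0\longrightarrow \mathcal K\longrightarrow \mathcal G:=f^*f_*(\E\otimes\omega_f^{n})\otimes \omega_f^{-n}\longrightarrow \E\longrightarrow 0 .$$
Both $\mathcal K$ and $\mathcal G$ are flat over the base and have no sections on the fibres of $f$. Therefore $Rf_*\E$ is represented by the morphism of vector bundles $R^1f_*\mathcal K\rightarrow R^1f_*\mathcal G$.

\begin{definition}\label{defvirt}
For $\beta=-1$, the \emph{virtual Brill--Noether divisor} is the class
$$[\mathfrak D^k_{r,d}]^{\mathrm{virt}}:=(\sigma\circ p)_*\Bigl(\Delta_k(Rf_*\E)\cdot\zeta^m\cap[\widehat{\cU}]\Bigr)\in A^1(\tm_g).$$
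\end{definition}

If a universal sheaf exists on $\cU$ itself, Lemma \ref{twist} shows that this is simply the push-forward of its Porteous class.

\section{Brill--Noether classes on $K3$ surfaces}

\subsection{Markman's theorem.}
For a $K3$ surface $S$, we equip $\Lambda_S:=H^*(S,\ZZ)$ with the Mukai pairing
$$\bigl((x_0,x_1,x_2),(y_0,y_1,y_2)\bigr):=x_1\cdot y_1-x_0y_2-x_2y_0 .$$
Then $\Lambda_S\cong U^{\oplus 4}\oplus E_8(-1)^{\oplus 2}$, and its positive four-planes carry a natural orientation. The Mukai vector of a sheaf is $v(E):=\ch(E)\sqrt{\mathrm{td}_S}$. We write $w_S:=v(\OO_S)=(1,0,1)$, so that $\chi(E)=-(v(E),w_S)$.

Let $M$ be a projective moduli space of stable sheaves on $S$, and let $\E$ be the universal sheaf on $S\times\widehat M$. A \emph{universal class} is a class $u\in H^*(S\times M,\QQ)$ whose pull-back to $S\times \widehat M$ equals
$$\ch(\E)\cdot\sqrt{\mathrm{td}_S}\cdot e^t$$
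for some $t\in H^2(\widehat M,\QQ)$. Universal classes exist, and any two differ by a factor in $\exp H^2(M,\QQ)$, see \cite[Section 3]{Ma}.

Let $f\colon S\times\widehat M\rightarrow\widehat M$ be the projection. By Grothendieck--Riemann--Roch, the class
\begin{equation}\label{grr}
-(u,w_S)\in H^*(M,\QQ)
\end{equation}
pulls back to $\ch(Rf_*\E)\cdot e^t$. We define $\Delta_k(M)$ by substituting (\ref{grr}) for $\ch(W)$ in the polynomial $\Delta_k$. By Lemma \ref{twist}, it does not depend on the choice of $u$, and
\begin{equation}\label{pull}
p^*\Delta_k(M)=\Delta_k(Rf_*\E).
\end{equation}

We use the following result, see \cite[Theorem 3.10]{Ma} and also \cite[Section 2]{O}.

\begin{theorem}[Markman]\label{markman}
For $i=1,2$, let $S_i$ be a projective $K3$ surface and $v_i\in\Lambda_{S_i}$ a primitive effective Mukai vector with $(v_i,v_i)\geq 2$. Let $M_i$ be the moduli space of sheaves with Mukai vector $v_i$, stable with respect to a polarization for which every semistable sheaf is stable. Suppose that $\varphi\colon\Lambda_{S_1}\rightarrow\Lambda_{S_2}$ is an orientation preserving isometry with $\varphi(v_1)=v_2$. Then there is an isomorphism of graded rings
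$$\gamma\colon H^*(M_1,\QQ)\longrightarrow H^*(M_2,\QQ)$$
such that $\varphi\otimes\gamma$ maps a universal class of $M_1$ to a universal class of $M_2$.
\end{theorem}

We only need vectors $(0,D,\chi)$ with $D$ a non-zero effective divisor and $\chi\neq0$. These are effective in the sense of the theorem.

\subsection{The case of rank one.}
Fix a $K3$ surface $S'$ with $\mathrm{Pic}(S')=\ZZ H'$, where $H'$ is ample and $(H')^2=2g'-2$. Every curve in $|H'|$ is integral. Hence the moduli space $M'$ with Mukai vector
$$v':=(0,H',\chi)$$
parametrizes all rank one torsion free sheaves of Euler characteristic $\chi$ on these curves. It is smooth and projective.

\begin{proposition}\label{rankone}
One has $\Delta_k(M')=0$ if and only if $k\ell>g'$.
\end{proposition}

\begin{proof}
Assume first that $k\ell\leq g'$. Restrict $\Delta_k(M')$ to the Picard variety of a smooth curve in $|H'|$. By \cite[Chapter VII, Theorem 4.4]{ACGH}, the restriction equals
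$$\prod_{i=0}^{k-1}\frac{i!}{(\ell+i)!}\cdot\theta^{k\ell},$$
which is non-zero.

For the converse it suffices to show that $k\ell\leq g'$ whenever some $[A]\in M'$ has $h^0(A)\geq k$. This is Lazarsfeld's argument \cite{L}. We repeat it, because we need it for singular curves as well.

Let $A_0\subset A$ be the subsheaf generated by global sections. It is torsion free of rank one on the support of $A$, and
$$a:=h^0(A_0)=h^0(A)\geq k,\qquad b:=h^1(A_0)\geq h^1(A)\geq \ell .$$
Define $F$ by the exact sequence
$$0\longrightarrow F\longrightarrow H^0(A_0)\otimes\OO_{S'}\longrightarrow A_0\longrightarrow 0 .$$
Since $A_0$ is pure of dimension one, $F$ is locally free. It has rank $a$, first Chern class $-H'$, and $H^0(F)=0$.

We claim that $F$ is slope stable. Let $G\subset F$ be a saturated subsheaf of rank $s$, with $0<s<a$. It is reflexive, hence locally free. Write $c_1(G)=jH'$. A general projection $G\subset \OO_{S'}^{\oplus a}\rightarrow \OO_{S'}^{\oplus s}$ is injective, so $j\leq 0$. If $j=0$, the determinant of this projection is a non-zero constant. Then $G$ is trivial, contradicting $H^0(F)=0$. Thus $j\leq-1$, and $j/s<-1/a$, which proves the claim.

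In particular $F$ is simple, so $(v(F),v(F))=-\chi(F,F)\geq-2$. On the other hand $v(F)=(a,-H',b)$, so that
$$(v(F),v(F))=2g'-2-2ab .$$
It follows that $k\ell\leq ab\leq g'$.
\end{proof}

\subsection{Reduction to rank one.}
We return to the surface $S$ of genus $g$ and to the vector $v:=(0,rH,\chi)$, which is primitive. A subsheaf of a sheaf with this vector has Mukai vector $(0,r_1H,\chi_1)$. For $0<r_1<r$ the equality $\chi_1/r_1=\chi/r$ is impossible, because $\gcd(r,\chi)=1$. So every semistable sheaf is stable, and $M$ is smooth and projective, of dimension $(v,v)+2=2g'$.

\begin{lemma}\label{lattice}
There is an orientation preserving isometry $\varphi\colon\Lambda_S\rightarrow\Lambda_{S'}$ such that $\varphi(v)=v'$ and $\varphi(w_S)=w_{S'}$.
\end{lemma}

\begin{proof}
Since $r^2(2g-2)=2g'-2$, the pairs $(v,w_S)$ and $(v',w_{S'})$ have the same Gram matrix
$$\begin{pmatrix}2g'-2&-\chi\\ -\chi&-2\end{pmatrix}.$$

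We check that both pairs span primitive sublattices. Suppose that $x,y\in\QQ$ and that
$$xv+yw_S=(y,\ xrH,\ x\chi+y)$$
is integral. Then $y$, $xr$ and $x\chi$ are integers. Since $\gcd(r,\chi)=1$, so is $x$. The same argument applies to $(v',w_{S'})$.

An even lattice of rank two embeds primitively into $U^{\oplus2}$. Its primitive embedding into an even unimodular lattice containing $U^{\oplus 3}$ is unique up to isometry. Both statements are in \cite[Theorem I.2.9]{BHPV}. By uniqueness, there is an isometry $\varphi$ with $\varphi(v)=v'$ and $\varphi(w_S)=w_{S'}$.

The two statements also show that the orthogonal complement of $\langle v',w_{S'}\rangle$ contains a copy of $U$, hence a vector of square $2$. The reflection in this vector fixes $v'$ and $w_{S'}$ and reverses the orientation of positive four-planes. We compose $\varphi$ with it if necessary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{k3}]
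For $r=1$ this is Proposition \ref{rankone}. Assume $r\geq2$, so that $\chi\neq0$. Apply Theorem \ref{markman} to the isometry $\varphi$ of Lemma \ref{lattice}. We obtain a graded ring isomorphism
$$\gamma\colon H^*(M,\QQ)\longrightarrow H^*(M',\QQ)$$
and universal classes $u$ and $u'$ with $(\varphi\otimes\gamma)(u)=u'$. Since $\varphi$ is an isometry and $\varphi(w_S)=w_{S'}$, we find
$$\gamma\bigl((u,w_S)\bigr)=\bigl((\varphi\otimes\gamma)(u),\varphi(w_S)\bigr)=(u',w_{S'}).$$
The classes $\Delta_k(M)$ and $\Delta_k(M')$ are given by the same polynomial in the graded components of $(u,w_S)$ and $(u',w_{S'})$ respectively. Therefore
$$\gamma\bigl(\Delta_k(M)\bigr)=\Delta_k(M').$$
By Proposition \ref{rankone}, this class vanishes exactly when $\beta=g'-k\ell<0$.
\end{proof}

The isomorphism $\gamma$ is only cohomological, and it does not identify the Brill--Noether loci themselves. When $\beta<0$ the locus in $M'$ is empty, whereas the locus in $M$ may have large dimension. The vanishing of the class nevertheless passes to every family of sheaves on curves in $|H|$.

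\begin{proposition}\label{families}
Assume $\beta<0$. Let $T$ be a projective scheme with a morphism to $|H|$, and let $f\colon\mathcal C\rightarrow T$ be the induced family of curves. Let $\E$ be a $T$-flat family of stable torsion free sheaves of rank $r$ and Euler characteristic $\chi$ on the fibres of $f$. Then $\Delta_k(Rf_*\E)=0$ in $H^{2k\ell}(T,\QQ)$.
\end{proposition}

\begin{proof}
Let $E$ be a member of the family, on a curve $\iota\colon C\hookrightarrow S$. Then $v(\iota_*E)=(0,rH,\chi)$. The subsheaves of $\iota_*E$ are the push-forwards of the subsheaves of $E$, so $\iota_*E$ is stable. Thus the family defines a morphism $\mu\colon T\rightarrow M$.

On $T\times_M\widehat M$, the pull-back of the family and the pull-back of the universal sheaf differ by a line bundle from the base. By Lemma \ref{twist} and (\ref{pull}), the classes $\Delta_k(Rf_*\E)$ and $\mu^*\Delta_k(M)$ have the same pull-back to $T\times_M\widehat M$. This pull-back is injective in cohomology, so the two classes are equal. Now apply Theorem \ref{k3}.
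\end{proof}

\begin{proof}[Proof of Corollary \ref{excess}]
The variety $\cU_H$ is projective of dimension $g+g'$. Every component of $\cB_H$ has dimension at least $g+g'-k\ell=g+\beta$.

Suppose that $\cB_H$ is non-empty of dimension $g+\beta$. Then its inverse image in $p^{-1}(\cU_H)\subset \widehat M$ has pure codimension $k\ell$. Hence $p^*\Delta_k(M)\cap[p^{-1}(\cU_H)]$ is the class of a non-zero positive cycle. Such a cycle has positive degree with respect to an ample class, which contradicts Theorem \ref{k3}.
\end{proof}

\section{The class of the virtual divisor}

\begin{proof}[Proof of Theorem \ref{main}]
Write
$$[\mathfrak D^k_{r,d}]^{\mathrm{virt}}=a\lambda-b_0\delta_0 .$$
Choose a $K3$ surface $S$ of genus $g$ with $\mathrm{Pic}(S)=\ZZ H$. Since $g\geq3$, the class $H$ is very ample. Let $R\subset |H|$ be a Lefschetz pencil. Its members are integral and have at most one node, so it defines a morphism $j\colon R\rightarrow\tm_g$. Its numerical invariants are
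\begin{equation}\label{pencil}
R\cdot\lambda=g+1,\qquad R\cdot\delta_0=6g+18,
\end{equation}
see \cite{FP}.

Consider the projective scheme $T:=R\times_{\tm_g}\widehat{\cU}$. Since $\tm_g$ is smooth, the refined pull-back $j^![\widehat{\cU}]$ is defined. It is a cycle class on $T$ of dimension $g'+1=k\ell$. Refined pull-back commutes with proper push-forward and with Chern classes. Therefore
$$R\cdot[\mathfrak D^k_{r,d}]^{\mathrm{virt}}=\deg\Bigl(\Delta_k(Rf_*\E)_{|T}\cap\alpha\Bigr),\qquad \alpha:=\zeta^m\cap j^![\widehat{\cU}].$$
Here dimensions are counted after removing the $m$ fibre directions of $p$: the class $j^![\widehat{\cU}]$ itself has dimension $k\ell+m$, and $\alpha$ has dimension $k\ell$.

This degree depends only on the cohomology class of $\Delta_k(Rf_*\E)_{|T}$, which is zero by Proposition \ref{families}. No description of the cycle $\alpha$, or of the singularities of $\cU$ over $\Delta_0$, is needed. From (\ref{pencil}) we obtain
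$$(g+1)\,a=6(g+3)\,b_0 .$$
Setting $c:=a/(g+3)$ gives $b_0=c(g+1)/6$, as claimed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{actual}]
By assumption, $p^{-1}(\cB^k_{r,d})$ has pure codimension $k\ell$ in $\widehat{\cU}$. Let $\cB_i$ be the components of $\cB^k_{r,d}$. Then
$$\Delta_k(Rf_*\E)\cap[\widehat{\cU}]=\sum_i n_i\,p^*[\cB_i],\qquad n_i>0 .$$
It follows that $[\mathfrak D^k_{r,d}]^{\mathrm{virt}}$ is the class of the effective divisor $D:=\sum_i n_i\,\sigma_*[\cB_i]$. The support of $D$ is the divisorial part of $\sigma(\cB^k_{r,d})$. It is non-empty and does not contain $\Delta_0$.

For $g\geq 3$, the boundary of $\cM_g$ in its Satake compactification has codimension at least two. Hence a non-zero effective divisor on $\cM_g$ has positive $\lambda$-coefficient. Thus $c>0$ in Theorem \ref{main}, and $D$ has slope $6+\frac{12}{g+1}$.
\end{proof}

\begin{remark}\label{coprime}
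The condition $\beta=-1$ reads $k(k-\chi)=r^2(g-1)+2$. Suppose that a prime $q$ divides both $r$ and $d$, hence also $\chi$. Then $k^2\equiv2 \pmod q$. If $q=2$, the left-hand side is divisible by $4$, while the right-hand side is congruent to $2$ modulo $4$. So $q$ is odd and $2$ is a square modulo $q$, that is, $q\equiv\pm1\pmod 8$.
\end{remark}

\begin{remark}
In rank two, the equation $\beta=-1$ becomes $k\ell=4g-2$. Examples are $(k,\ell)=(6,11)$ in genus $17$, and $(k,\ell)=(5,14)$ or $(7,10)$ in genus $18$. By Theorem \ref{main}, the corresponding virtual classes are multiples of $20\lambda-3\delta_0$ and of $126\lambda-19\delta_0$ respectively.

By contrast, the divisor of \cite{F} in genus $19$ has class $845\lambda-132\delta_0$, and its degree on the pencil (\ref{pencil}) is $-524$. It is a Lagrangian degeneracy locus in a moduli space of bundles with canonical determinant, and Theorem \ref{main} does not apply to it. Our argument likewise places no restriction on the classes of loci with special determinant, or on what remains of a virtual divisor after excess contributions are removed.
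\end{remark}

\end{document}
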